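\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{example}[definition]{Example}
\newtheorem{remark}[definition]{Remark}
\newcommand{\BC}{\mathbb C}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BD}{\mathbb D}
\newcommand{\CO}{\mathcal O}
\newcommand{\CS}{\mathcal S}
\newcommand{\CQ}{\mathcal Q}
\newcommand{\CV}{\mathcal V}
\newcommand{\bL}{\mathsf L}
\newcommand{\bR}{\mathsf R}
\newcommand{\bT}{\mathsf T}
\newcommand{\Gr}{\mathsf{Gr}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Vir}{\mathrm{Vir}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\vir}{\mathrm{vir}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}
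\DeclareMathOperator{\dive}{div}

\begin{document}

\title[Jack polynomials and quiver moduli spaces]{Jack polynomials and Virasoro constraints for quiver moduli spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Virasoro constraints of a Grassmannian say that a rectangular Schur polynomial is a singular vector of central charge $1$. Lim and Moreira asked for moduli spaces that play the same role for rectangular Jack polynomials. We construct them for every central charge $c=1-6(a-b)^2/ab$ with $a,b$ positive integers. They are the components of the representation variety of $M_a(\BC)\times M_b(\BC)$. Their Chow rings carry an action of half of the Virasoro algebra and have a Schubert basis of Jack polynomials. The construction extends to quiver Grassmannians, where it gives Virasoro constraints for every symmetrizable Cartan matrix and every positive rational parameter. In type $A$ it realizes every Jack polynomial with positive rational parameter as a virtual class.
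\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}

In sheaf theory, the Virasoro constraints say that the virtual class of a moduli space is a primary state in Joyce's vertex algebra \cite{BLM}. For quivers they were proven by Bojko \cite{Boj} and by Lim and Moreira \cite{LM}. The latter also showed that, under a smoothness assumption, the Virasoro operators act on cohomology.

The basic example is the Grassmannian. Its class is a rectangular Schur polynomial, and its constraints say that this polynomial is a singular vector in a Fock representation of central charge $1$. The Fock representations deform with a parameter $t$, their central charge becomes
\[
c=1-\frac{6(t-1)^2}{t},
\]
and their singular vectors become rectangular Jack polynomials \cite{MY}. The minimal models of conformal field theory occur at positive rational $t$. The paper \cite{LM} ends by asking for a moduli space of quiver representations or sheaves that is related to these singular vectors as the Grassmannian is related to the Schur polynomial.

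Two features of the deformed operators have no counterpart in \cite{BLM, Boj, LM}. Their quadratic part has the coefficient $t$, which need not be an integer and so cannot be a value of an Euler form. They also contain a background charge, that is, a linear term whose coefficient grows with the index of the operator.

We obtain both features from one change. Up to homotopy, the Grassmannian parametrizes decompositions $\BC^N=S\oplus Q$. For $t=a/b$ we consider instead the decompositions
\[
\BC^N\simeq S^{\oplus a}\oplus Q^{\oplus b}.
\]
On this moduli space $\mathrm{ch}_k(\CQ)=-t\,\mathrm{ch}_k(\CS)$ for $k>0$, so a fractional multiple of the universal bundle is represented by an actual bundle. Schubert calculus, the Virasoro constraints and the Virasoro representation all survive this change.

\subsection{Main results}

Let $B=\prod_{i=1}^\ell M_{a_i}(\BC)$ and let $d=(d_1,\dots,d_\ell)\neq0$ be a dimension vector. Put
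\[
N=\sum_i a_id_i,\qquad n=\sum_i d_i,\qquad D=\sum_{i<j}d_id_j.
\]
Let $Y_d$ be the variety of $B$-module structures on $\BC^N$ in which the $i$-th simple module has multiplicity $d_i$. It is a moduli space of framed quiver representations, with universal bundles $\CV_i$. The descendents $p_k(i)=k!\,\mathrm{ch}_k(\CV_i^\vee)$ generate the tautological ring $A_d\subseteq H^*(Y_d)$. We write $\bR_m$ for the derivation $p_k(i)\mapsto k\,p_{k+m}(i)$ of the formal descendent algebra.

\begin{thm}\label{thm: semisimple}\leavevmode
\begin{enumerate}
\item[(i)] The ring $A_d$ is the rational Chow ring of $Y_d$. It is a complete intersection with top degree $D$, and $H^*(Y_d)$ is the tensor product of $A_d$ with an exterior algebra on $N-n$ odd classes.
\item[(ii)] The operators $\bR_m$, $m\geq0$, descend to $A_d$ and define a representation of $\Vir_{\geq0}$.
\item[(iii)] For every $m\geq0$ and every polynomial $f$ in the descendents,
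\[
\int_{[Y_d]^\red}(\bR_m+\bT_m)(f)=0,\qquad
\bT_m=m\sum_ip_m(i)-\sum_{i<j}\,\sum_{k+l=m}p_k(i)p_l(j).
\]
\end{enumerate}
\end{thm}

The reduced class $[Y_d]^\red\in H_{2D}(Y_d)$ is obtained by capping the fundamental class of the compact form of $Y_d$ with the odd classes in (i). When all $a_i=1$, it is the fundamental class of a flag variety and the first term of $\bT_m$ vanishes in cohomology. In general that term is the background charge.

For $B=M_a(\BC)\times M_b(\BC)$ and $d=(s,r)$ we write $Y_d=\Gr^{a,b}(s,r)$, with universal bundles $\CS$ and $\CQ$. The ring $\Lambda$ of symmetric functions maps to its cohomology by $p_k\mapsto k!\,\mathrm{ch}_k(\CS^\vee)$. Through the Hall pairing, a homology class then determines an element of $\Lambda$. Let $P^{(\alpha)}_\lambda$ be the Jack polynomials and let $\sigma$ be the involution $p_k\mapsto(-1)^{k-1}p_k$. The next theorem answers the question of Lim and Moreira for all positive rational $t$. In their notation, $t=\beta^2/2$.

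\begin{thm}\label{thm: Jack}
Let $t=a/b$ and $r,s\geq1$.
\begin{enumerate}
\item[(i)] The polynomials $P^{(1/t)}_\lambda$ with $\lambda\subseteq(r^s)$ map to a basis of the tautological ring of $\Gr^{a,b}(s,r)$, and all others map to zero. Two basis elements pair nontrivially if and only if their partitions are complementary in $(r^s)$.
\item[(ii)] As an element of $\Lambda$,
\[
[\Gr^{a,b}(s,r)]^\red=\prod_{j=1}^r\frac{s+j}{ts+j}\cdot\sigma P^{(t)}_{(s^r)}.
\]
\item[(iii)] The Virasoro constraints of $\Gr^{a,b}(s,r)$ say exactly that this element is a singular vector in a Fock representation of central charge
\[
c=1-\frac{6(a-b)^2}{ab}.
\]
Up to a scalar, every singular vector of positive degree in a Fock representation with parameter $t$ arises in this way.
\end{enumerate}
\end{thm}

The Jack basis is determined by the geometry, in the same way as the Schubert basis of a Grassmannian.

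\begin{thm}\label{thm: equivariant}
There is a $\BC^*$-action on $\Gr^{a,b}(s,r)$ whose fixed components $F_\lambda$ are indexed by the partitions $\lambda\subseteq(r^s)$. Up to a scalar, there is a unique nonzero equivariant tautological class of degree $|\lambda|$ that vanishes at the points of $F_\nu$ for all $\nu\neq\lambda$ with $|\nu|\leq|\lambda|$. Its nonequivariant limit is proportional to $P^{(1/t)}_\lambda$ and is nonzero.
\end{thm}

Now let $\Gamma$ be a quiver without loops, with $n_{ij}$ arrows from $i$ to $j$. Choose a parameter $t_i=a_i/b_i$ and dimensions $s_i,r_i$ at each vertex. Imitating the definition of a quiver Grassmannian, we define a moduli space $Z\subseteq\prod_i\Gr^{a_i,b_i}(s_i,r_i)$ with a virtual class. Set
\begin{equation}\label{eq: G and mu}
\begin{aligned}
G_{ij}&=2t_i\delta_{ij}-t_jn_{ij}-t_in_{ji},\\
\mu_i&=t_i(s_i+1)-(r_i+1)+\sum_j(n_{ij}r_j-t_in_{ji}s_j).
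\end{aligned}
\end{equation}
Let $\bL^{G,\mu}_m$ be the free field Virasoro operators with Gram matrix $G$ and momentum $\mu$, defined in \eqref{eq: free field}.

\begin{thm}\label{thm: quiver}
For every $m\geq1$ and every polynomial $f$ in the descendents of the bundles $\CS_i$,
\[
\int_{[Z]^\vir}\bL^{G,\mu}_m(f)=0.
\]
If $\Gamma$ is acyclic and $r_i\geq\sum_jn_{ij}r_j$ for all $i$, then the descendent integrals of $Z$ are not all zero.
\end{thm}

Every positive rational multiple of a symmetrized generalized Cartan matrix occurs as $G$, including those that are not simply laced. For linear quivers we obtain the analogues of Schubert cycles.

\begin{thm}\label{thm: all Jack}
Let $\lambda$ be a nonempty partition and put $\ell=\lambda_1$. Take $\Gamma=(1\to2\to\cdots\to\ell)$ with $t_i=t$, $s_i=\lambda'_i$ and $r_i=\ell+1-i$. Then the element of $\Lambda$ determined by $[Z]^\vir$ and $\CS_1$ is a positive multiple of $\sigma P^{(t)}_{\lambda'}$.
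\end{thm}

\begin{remark}
These results have the following limits. The varieties $\Gr^{a,b}(s,r)$ are affine, and we integrate over their compact real forms. Proposition \ref{prop: no projective} shows that a projective variety with the positivity properties of a Grassmannian cannot replace them. We treat arbitrary stability conditions only for integral $t_i$ (Proposition \ref{prop: integral}), and we do not treat negative $t$. Theorem \ref{thm: Jack} turns the Littlewood--Richardson coefficients of Jack polynomials into intersection numbers, but it does not prove Stanley's conjecture \cite{Sta} on their positivity.
\end{remark}

\begin{remark}
We indicate what is taken from earlier work. Singular vectors in Fock representations were constructed by Tsuchiya and Kanie \cite{TK} using multivalued integrals. Mimachi and Yamada \cite{MY} identified them with Jack polynomials. We use that classification only for the last sentence of Theorem \ref{thm: Jack}. The recursion in the proof of Theorem \ref{thm: all Jack} is a geometric form of the integral formula of Awata, Matsuo, Odake and Shiraishi \cite{AMOS}. The relations of $A_d$ are deformed power sums, whose zeros and whose link with Jack polynomials were studied by Sergeev and Veselov \cite{SV}. Theorem \ref{thm: equivariant} rests on the interpolation polynomials of Knop and Sahi \cite{KS}. Nakajima \cite{Nak} realized Jack polynomials on Hilbert schemes of points, but there the product of symmetric functions is not the cup product.
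\end{remark}

\subsection{Organization of the paper}

In Section \ref{sec: moduli} we compute the cohomology of $Y_d$ and define the reduced class. In Section \ref{sec: Virasoro} we prove the Virasoro constraints by a residue calculation, which completes Theorem \ref{thm: semisimple}. Section \ref{sec: Jack} treats $\Gr^{a,b}(s,r)$ and proves Theorems \ref{thm: Jack} and \ref{thm: equivariant}. Section \ref{sec: quivers} treats general quivers and proves Theorems \ref{thm: quiver} and \ref{thm: all Jack}.

\subsection{Notations}

Homology and cohomology have rational coefficients, and a tautological class in $H^{2k}$ is said to have degree $k$.

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{p{3cm}p{10cm}}
$\sum'$ & sum over $k+l=m$ with $k,l\geq1$\\
$h_m(u,v)$ & $(u^{m+1}-v^{m+1})/(u-v)=\sum_{k+l=m}u^kv^l$\\
$e_k$, $p_k$ & elementary symmetric functions and power sums\\
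$(r^s)$ & the partition with $s$ parts equal to $r$\\
$\lambda'$, $\ell(\lambda)$ & the conjugate and the length of a partition\\
\end{tabular}
\end{center}

\section{Representation varieties of semisimple algebras}\label{sec: moduli}

\subsection{The moduli spaces}

A $B$-module has the form $\bigoplus_iV_i\otimes\BC^{a_i}$, and its automorphism group is $\prod_i\GL(V_i)$. Therefore
\[
Y_d=\GL_N/\GL_d,\qquad\GL_d=\prod_i\GL_{d_i}.
\]
Equivalently, take the quiver with vertices $1,\dots,\ell$, a framing vertex carrying $\BC^N$, and $a_i$ arrows from $i$ to the framing vertex. Then $Y_d$ is the fine moduli space of framed representations of dimension vector $d$ for which the total map $\bigoplus_iV_i^{\oplus a_i}\to\BC^N$ is an isomorphism. The universal bundles satisfy
\begin{equation}\label{eq: universal}
\bigoplus_i\CV_i\otimes\BC^{a_i}\simeq\CO^N.
\end{equation}
The compact form
\[
Y^c_d=U(N)\Big/\prod_iU(d_i)
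\]
is a closed orientable manifold, and its inclusion in $Y_d$ is a homotopy equivalence.

\begin{example}
If $H$ is a finite group, then every component of $\Hom(H,\GL_N)$ is of the form $Y_d$. The icosahedral group has irreducible representations of dimensions $3$ and $4$, so the varieties $\Gr^{3,4}(s,r)$ are components of its representation varieties. By Theorem \ref{thm: Jack} they have the central charge $c=1/2$ of the Ising model.
\end{example}

\subsection{Cohomology}

Let $z_1,\dots,z_n$ be the Chern roots of $\bigoplus_i\CV_i^\vee$. They are divided into $\ell$ consecutive blocks of sizes $d_i$. Put $a(\nu)=a_i$ if $z_\nu$ lies in the $i$-th block. The ring $O_d=H^*(B\GL_d)$ consists of the polynomials in $z$ that are symmetric in each block. It is a polynomial ring on the $n$ elementary symmetric functions of the blocks. By \eqref{eq: universal}, the elements
\[
\rho_k=\sum_{\nu=1}^na(\nu)z_\nu^k=\sum_ia_i\,p_k(i),\qquad k\geq1,
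\]
vanish on $Y_d$.

\begin{lemma}\label{lem: regular}
The elements $\rho_1,\dots,\rho_n$ form a regular sequence in $O_d$, and the ideal they generate contains every $\rho_k$.
\end{lemma}

\begin{proof}
Suppose that $\rho_1,\dots,\rho_n$ vanish at $z\in\BC^n$. Let $v_1,\dots,v_q$ be the distinct nonzero values of the $z_\nu$. Then $\sum_jw_jv_j^k=0$ for $1\leq k\leq q$, with positive integers $w_j$. The matrix $(v_j^k)$ is invertible, so $q=0$. Thus $\rho_1,\dots,\rho_n$ is a homogeneous system of parameters of the polynomial ring $O_d$, hence a regular sequence.

Each $z_\nu$ is a root of $\sum_j(-1)^je_j(z)u^{n-j}$. It follows that
\begin{equation}\label{eq: recurrence}
\sum_{j=0}^n(-1)^je_j(z)\rho_{k-j}=0\qquad\text{for }k>n,
\end{equation}
which gives the second claim by induction on $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: semisimple} \textup{(i)}]
The first $N$ power sums freely generate $H^*(BU(N))$, and they restrict to $\rho_1,\dots,\rho_N$. By Cartan's theorem on homogeneous spaces \cite[Section 15(f)]{FHT}, the algebra $H^*(Y^c_d)$ is the cohomology of the Koszul complex
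\[
O_d\otimes\textstyle\bigwedge(\eta_1,\dots,\eta_N),\qquad d\eta_k=\rho_k,
\]
where $\eta_k$ has cohomological degree $2k-1$. For $n<k\leq N$ put
\[
\omega_k=\sum_{j=0}^n(-1)^je_j(z)\eta_{k-j}.
\]
These elements are closed by \eqref{eq: recurrence}. Replacing $\eta_k$ by $\omega_k$ for $k>n$ is a unitriangular change of generators. So the complex is the tensor product of $\bigwedge(\omega_{n+1},\dots,\omega_N)$ with the Koszul complex of $\rho_1,\dots,\rho_n$. By Lemma \ref{lem: regular},
\[
H^*(Y_d)=A_d\otimes\textstyle\bigwedge(\omega_{n+1},\dots,\omega_N),\qquad A_d=O_d/(\rho_1,\dots,\rho_n).
\]
The Hilbert series of $A_d$ is
\[
\frac{\prod_{k=1}^n(1-q^k)}{\prod_i\prod_{k=1}^{d_i}(1-q^k)}.
\]
Hence $\dim A_d=n!/\prod_id_i!$, and the top graded piece is one-dimensional and lies in degree $D$.

Finally, $Y_d$ is the frame bundle of a rank $N$ vector bundle on $B\GL_d$. Its Chow ring is therefore the quotient of that of $B\GL_d$ by the Chern classes of this bundle \cite[Chapter 5]{Tot}. With rational coefficients the quotient is $O_d/(\rho_1,\dots,\rho_N)=A_d$.
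\end{proof}

\subsection{Residues and the reduced class}\label{sec: residues}

Let $f_1,\dots,f_n$ be weighted homogeneous polynomials in $u_1,\dots,u_n$ whose only common zero is the origin. The Grothendieck residue is
\[
\Res(g)=\frac1{(2\pi i)^n}\int_{|f_1|=\dots=|f_n|=\epsilon}\frac{g\,du_1\wedge\cdots\wedge du_n}{f_1\cdots f_n}.
\]
We use three standard properties \cite[Section 5.1]{GH}.
\begin{enumerate}
\item[(R1)] The integral of $g\,du/\prod_kf_k^{m_k}$ over this cycle vanishes if some $m_k\leq0$.
\item[(R2)] The Jacobian $\det(\partial f_k/\partial u_l)$ has residue $\dim\BC[u]/(f_1,\dots,f_n)$.
\item[(R3)] If $f'=Mf$ is a second such sequence, with $M$ a matrix of polynomials, then $\Res_f(g)=\Res_{f'}(g\det M)$.
\end{enumerate}

Apply this to $f_k=\rho_k$, with $u$ the elementary symmetric functions of the blocks. Let $\Delta$ be the Vandermonde determinant of $z$, and let $\Delta_d$ be the product of the Vandermonde determinants of the blocks. Then
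\begin{equation}\label{eq: volume forms}
du=\pm\Delta_d\,dz,\qquad d\rho_1\wedge\cdots\wedge d\rho_n=\pm n!\prod_\nu a(\nu)\cdot\Delta\,dz.
\end{equation}
So the Jacobian is a nonzero multiple of
\[
E=e\Big(\bigoplus_{i<j}\mathcal Hom(\CV_i,\CV_j)\Big)=\pm\Delta/\Delta_d.
\]
By (R1) and (R2), the class $E$ spans the top graded piece of $A_d$.

\begin{definition}
The reduced class $[Y_d]^\red\in H_{2D}(Y_d)$ is the rational multiple of $\omega_{n+1}\cdots\omega_N\cap[Y^c_d]$ for which
\[
\int_{[Y_d]^\red}E=\frac{n!}{\prod_id_i!}.
\]
\end{definition}

The multiple exists because $E\,\omega_{n+1}\cdots\omega_N$ spans the top cohomology of $Y^c_d$. If all $a_i=1$, then $Y^c_d$ is a flag variety and $E$ is its Euler class, so we recover the fundamental class.

By homogeneity, the residue vanishes outside degree $D$. Hence integration over $[Y_d]^\red$, as a functional on $O_d$, is a nonzero multiple of $\Res$.

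\section{Virasoro constraints}\label{sec: Virasoro}

\subsection{Geometricity of the Virasoro operators}

The descendent algebra $\BD$ is the polynomial ring on the symbols $p_k(i)$ with $k\geq1$. We set $p_0(i)=d_i$. The derivations $\bR_m$ are those of \cite{LM}. Our use of $\CV_i^\vee$ in place of $\CV_i$ multiplies a homogeneous operator of degree $m$ by $(-1)^m$, and so it does not affect any constraint.

Under the surjection $\BD\to O_d$, the operator $\bR_m$ becomes the vector field
\[
\xi_m=\sum_\nu z_\nu^{m+1}\frac{\partial}{\partial z_\nu}.
\]
It satisfies
\begin{equation}\label{eq: action}
\xi_m(\rho_k)=k\rho_{k+m},\qquad\xi_m(z_\nu-z_\kappa)=h_m(z_\nu,z_\kappa)(z_\nu-z_\kappa).
\end{equation}
The first identity and Lemma \ref{lem: regular} show that $\xi_m$ preserves the ideal of relations for $m\geq0$. Since $[\xi_m,\xi_{m'}]=(m'-m)\xi_{m+m'}$, this proves Theorem \ref{thm: semisimple} (ii).

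\subsection{Proof of the constraints}

\begin{lemma}\label{lem: divergence}
In the setting of Section \ref{sec: residues}, let $\xi$ be a polynomial vector field with $\xi(f_k)=\sum_lc_{kl}f_l$. Then for every polynomial $g$,
\[
\Res\big(\xi(g)+(\dive\xi-\tr c)\,g\big)=0.
\]
\end{lemma}

\begin{proof}
The Lie derivative of the closed form $g\,du/f_1\cdots f_n$ along $\xi$ is exact. It equals
\[
\Big(\xi(g)+g\dive\xi-g\sum_{k,l}c_{kl}\frac{f_l}{f_k}\Big)\frac{du}{f_1\cdots f_n}.
\]
The terms with $k\neq l$ have no pole along $f_l=0$, so they integrate to zero by (R1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: semisimple} \textup{(iii)}]
We apply Lemma \ref{lem: divergence} to $\xi_m$ and $f_k=\rho_k$. By \eqref{eq: volume forms} and \eqref{eq: action}, the divergence with respect to $du$ is
\begin{equation}\label{eq: div}
\dive\xi_m=(m+1)\sum_\nu z_\nu^m+\sum_{\substack{\nu<\kappa\\\text{same block}}}h_m(z_\nu,z_\kappa).
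\end{equation}

To find a matrix $c$, put $\Pi(v)=\prod_\nu(v-z_\nu)$ and define
\[
\phi\colon O_d[v]\to O_d,\qquad\phi(g)=\sum_\nu a(\nu)z_\nu\,g(z_\nu).
\]
This map is $O_d$-linear, vanishes on multiples of $\Pi$, and sends $v^{k-1}$ to $\rho_k$. On the polynomials of degree less than $n$, consider the $O_d$-linear endomorphism
\[
C(g)=v^m\frac{d}{dv}(vg)\bmod\Pi.
\]
We have $\phi(C(v^{k-1}))=k\rho_{k+m}=\xi_m(\rho_k)$. So we may define $c$ by $C(v^{k-1})=\sum_lc_{kl}v^{l-1}$, and then $\tr c=\tr C$.

We compute this trace over $\BQ(z)$ in the Lagrange basis $g_\nu$, characterized by $g_\nu(z_\kappa)=\delta_{\nu\kappa}$. The coefficient of $g_\nu$ in $C(g_\nu)$ is the value of $C(g_\nu)$ at $z_\nu$, namely
\[
z_\nu^m\big(1+z_\nu g_\nu'(z_\nu)\big)=z_\nu^m+\sum_{\kappa\neq\nu}\frac{z_\nu^{m+1}}{z_\nu-z_\kappa}.
\]
Summing over $\nu$ gives
\begin{equation}\label{eq: trace}
\tr c=\sum_\nu z_\nu^m+\sum_{\nu<\kappa}h_m(z_\nu,z_\kappa).
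\end{equation}
The difference of \eqref{eq: div} and \eqref{eq: trace} is
\[
m\sum_\nu z_\nu^m-\sum_{\substack{\nu<\kappa\\\text{different blocks}}}h_m(z_\nu,z_\kappa)=\bT_m.\qedhere
\]
\end{proof}

\subsection{Fock representations}\label{sec: Fock}

Let $I$ be a finite set, let $G$ be a symmetric $I\times I$ matrix with diagonal entries $2t_i$, and let $\mu\in\BC^I$. For $m\geq1$ define
\begin{equation}\label{eq: free field}
\bL^{G,\mu}_m=\bR_m+\frac12\sum_{i,j}G_{ij}{\sum}'p_k(i)p_l(j)+\sum_i\big(\mu_i+(m+1)(1-t_i)\big)p_m(i).
\end{equation}

When $G$ is invertible, these are the transposes of the positive modes of a standard Virasoro representation. Take the Heisenberg algebra on a basis $\alpha_i$ with Gram matrix $G$, and let $\varpi_i$ be the dual basis. Put $\gamma=\sum_i(t_i-1)\varpi_i$. On the Fock module of momentum $\sum_i\mu_i\varpi_i$, the operators
\[
L_m=\frac12\sum_i\sum_{k\in\mathbb Z}:\!\alpha_{i,k}\,\varpi_{i,m-k}\!:\,-\,(m+1)\gamma_m
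\]
satisfy the Virasoro relations with central charge
\[
c=|I|-12\sum_{i,j}(G^{-1})_{ij}(t_i-1)(t_j-1).
\]
Identify the Fock module with the graded dual of the descendent algebra, so that for $k>0$ the modes $\varpi_{i,k}$ and $\alpha_{i,-k}$ are transpose to $p_k(i)$ and $k\,\partial/\partial p_k(i)$. Then $L_m$ is transpose to $\bL^{G,\mu}_m$ term by term. A singular vector is thus a nonzero homogeneous functional that vanishes on the images of all the operators \eqref{eq: free field}.

If $I$ has one element, then $G=2t$ and $c=1-6(t-1)^2/t$. The Hall pairing identifies the Fock module with $\Lambda\otimes\BC$, and we call it the Fock representation with parameter $t$ and momentum $\mu$.

\section{Grassmannians and Jack polynomials}\label{sec: Jack}

In this section $Y=\Gr^{a,b}(s,r)$, its tautological ring is $A$, and $\int$ denotes integration over $[Y]^\red$. Put $t=a/b$ and $\alpha=1/t$. Let $x_1,\dots,x_s$ be the Chern roots of $\CS^\vee$ and $y_1,\dots,y_r$ those of $\CQ$. The relations $\rho_k=0$ read
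\begin{equation}\label{eq: xy}
p_k(x)=(-1)^{k-1}\alpha\,p_k(y),\qquad k\geq1.
\end{equation}
We write $e_k$ for $e_k(x)$, and $\Lambda_s$ for the symmetric polynomials in $s$ variables.

\subsection{Jack polynomials}

Write $P_\lambda=P^{(\alpha)}_\lambda$. Let $Q_\lambda$ be the dual basis for the Jack inner product, in which the squared norm of $p_\lambda$ is $\alpha^{\ell(\lambda)}$ times its squared Hall norm. Each $Q_\lambda$ is a positive multiple of $P_\lambda$. We use the following facts from \cite[Sections VI.4, VI.5 and VI.10]{Mac}.
\begin{enumerate}
\item[(J1)] The $P_\lambda$ with $\ell(\lambda)\leq s$ map to a basis of $\Lambda_s$, and the others map to zero. In $\Lambda_s$ we have $P_{\lambda+(1^s)}=e_sP_\lambda$.
\item[(J2)] The automorphism $p_k\mapsto(-1)^{k-1}\alpha p_k$ sends $Q_\lambda$ to $P^{(t)}_{\lambda'}$.
\item[(J3)] $\prod_{i,j}(1+x_iy_j)=\sum_\nu P_\nu(x)P^{(t)}_{\nu'}(y)$.
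\item[(J4)] The $P_\lambda$ with $\ell(\lambda)\leq s$ form the unique basis of $\Lambda_s$ that is unitriangular to the monomial basis in dominance order and orthogonal for
\[
\langle f,g\rangle_s=\int_{(S^1)^s}f(x)g(x^{-1})\prod_{i<j}|x_i-x_j|^{2t}.
\]
Here the integral is taken with respect to Haar measure.
\end{enumerate}
The coefficient of $P_\lambda$ in $f\in\Lambda$ is the Hall pairing of $f$ with the image of $Q_\lambda$ under $p_k\mapsto\alpha p_k$. By (J2),
\begin{equation}\label{eq: Hall dual}
\langle P_\nu,\sigma P^{(t)}_{\lambda'}\rangle_{\mathrm{Hall}}=\delta_{\nu\lambda}.
\end{equation}

\subsection{Schubert calculus}

On an ordinary Grassmannian, $e_s^r$ is the class of a point. We first compute its integral on $Y$.

\begin{lemma}\label{lem: point}
We have $\displaystyle\int e_s^r=\prod_{j=1}^r\frac{s+j}{ts+j}$.
\end{lemma}

\begin{proof}
Define $g_k\in\Lambda_s$ by $\sum_kg_kv^k=\prod_i(1-x_iv)^{-t}$. The first $r+s$ relations \eqref{eq: xy} are equivalent to $e_k(y)=g_k$ for $k\leq r+s$. So
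\[
A=\Lambda_s/(g_{r+1},\dots,g_{r+s}).
\]
This also holds for $r=0$. Let $\Res_r$ be the residue for this sequence in the coordinates $e_1,\dots,e_s$.

Put $F(v)=\sum_{l=0}^rg_lv^{r-l}$. Differentiating the generating series gives
\[
\frac{\partial g_{r+j}}{\partial x_i}=t\Big(x_i^{j-1}F(x_i)+\sum_{l=r+1}^{r+j-1}g_l\,x_i^{r+j-1-l}\Big).
\]
Expand the determinant of this matrix multilinearly in the columns, which are indexed by $j$, and divide by $\det(\partial e_j/\partial x_i)$. One term is $\varepsilon t^s\prod_iF(x_i)$, with a sign $\varepsilon$ that depends only on $s$. Every other term is a multiple in $\Lambda_s$ of some $g_l$ with $r<l<r+s$. In $A$ we have $\prod_iF(x_i)=\prod_{i,j}(x_i+y_j)=E$. Comparing (R2) with the normalization of the reduced class gives $\int=\varepsilon t^s\Res_r$.

The logarithmic derivative of the generating series gives
\[
\sum_{i=0}^s(-1)^i(k-i+ti)\,e_i\,g_{k-i}=0.
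\]
For $k=r+s$ and $r\geq1$, this expresses $(g_{r+1},\dots,g_{r+s})$ in terms of $(g_r,\dots,g_{r+s-1})$ by a matrix of determinant $\frac{ts+r}{s+r}\,e_s$. By (R3),
\[
\Res_r(e_s^r)=\frac{s+r}{ts+r}\Res_{r-1}(e_s^{r-1}).
\]
For $r=0$ we have $\varepsilon t^s\Res_0(1)=1$, and the lemma follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: Jack}]
By Lemma \ref{lem: regular}, the ring $A$ is the quotient of $\Lambda_s\otimes\Lambda_r$ by all the relations \eqref{eq: xy}. In other words $A=\Lambda_s\otimes_\Lambda\Lambda_r$, for the two surjections
\[
p_k\mapsto p_k(x),\qquad p_k\mapsto(-1)^{k-1}\alpha\,p_k(y).
\]
So $A$ is the quotient of $\Lambda$ by the sum of their kernels. By (J1) and (J2), these kernels are spanned by the $P_\lambda$ with $\ell(\lambda)>s$ and with $\lambda_1>r$, respectively. This proves the first claim of (i).

It follows that $\int P_\lambda=0$ unless $\lambda=(r^s)$. Since $P_{(r^s)}=e_s^r$ in $\Lambda_s$, Lemma \ref{lem: point} and \eqref{eq: Hall dual} give (ii). By (J4) there is also a constant $K>0$ with
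\begin{equation}\label{eq: torus}
\int f=K\,\langle f,e_s^r\rangle_s\qquad\text{for all }f\in\Lambda_s.
\end{equation}
For $\nu\subseteq(r^s)$, let $\nu^c=(r-\nu_s,\dots,r-\nu_1)$. The map $f\mapsto e_s^rf(x^{-1})$ preserves $\langle-,-\rangle_s$ and sends the monomial function of $\nu$ to that of $\nu^c$. Complementation preserves dominance order, so (J4) gives $e_s^rP_\nu(x^{-1})=P_{\nu^c}(x)$. Hence $\int P_\lambda P_\nu=K\langle P_\lambda,P_{\nu^c}\rangle_s$, which completes (i).

For (iii), substitute $p_k(1)=p_k$ and $p_k(2)=-tp_k$ for $k\geq1$, together with $p_0(1)=s$ and $p_0(2)=r$, in $\bT_m$. For $m\geq1$ we obtain the identity
\begin{equation}\label{eq: T}
\bT_m=t{\sum}'p_kp_l+\big(ts-r+m(1-t)\big)p_m\qquad\text{in }A.
\end{equation}
So the constraints of Theorem \ref{thm: semisimple} with $m\geq1$ are those of the operators \eqref{eq: free field} with
\[
G=2t,\qquad\mu=t(s+1)-(r+1).
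\]
The constraint with $m=0$ says that the class has degree $rs$. By Section \ref{sec: Fock}, the class is a singular vector of the stated central charge.

Conversely, by the classification in \cite{MY}, recalled in \cite[Section 8]{LM}, a singular vector of positive degree can only have degree $rs$ with $r,s\geq1$ and $\mu=t(s+1)-(r+1)$. In that degree it is unique up to a scalar.
\end{proof}

\begin{remark}
The Calogero--Sutherland operator with parameter $\alpha$ is diagonal in the basis $P_\lambda$. By Theorem \ref{thm: Jack} (i) it descends to $A$. For $t=1$ this is observed in \cite{LM}.
\end{remark}

\begin{example}
Let $r=s=2$ and $\int p_1^4=w$. The constraints for $\bL_1(p_1^3)$, $\bL_2(p_1^2)$, $\bL_1(p_1p_2)$ and $\bL_3(p_1)$ give in turn
\[
\int p_1^2p_2=\frac{1-t}3w,\quad\int p_1p_3=-\frac t2w,\quad\int p_2^2=\frac{t^2+t+1}3w,\quad\int p_4=\frac{t(t-1)}6w.
\]
So the class is $w/24$ times
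\[
p_1^4+2(1-t)p_1^2p_2+(t^2+t+1)p_2^2-4t\,p_1p_3+t(t-1)p_4=2(t+1)(t+2)\,\sigma P^{(t)}_{(2,2)}.
\]
\end{example}

\subsection{Obstructions}

For $s\geq2$ the restriction to rational $t$ is necessary. Indeed, for a singular vector of degree $rs$, the constraint for $\bL_1(p_1^{rs-1})$ expresses $t(s-1)$ rationally in terms of the ratio of two of its coefficients. So the singular vector is proportional to a rational class only if $t\in\BQ$. The next statement explains why we left projective geometry.

\begin{proposition}\label{prop: no projective}
Let $r,s\geq2$ and $t\neq1$. There is no projective variety of dimension $rs$ with nef vector bundles $\CS^\vee$ and $\CQ$, of ranks $s$ and $r$, whose Chern numbers are a nonzero multiple of those of $[Y]^\red$.
\end{proposition}

\begin{proof}
We have $\bR_1(e_s)=e_1e_s$ and $\bR_1(e_{s-1})=e_1e_{s-1}-se_s$. By \eqref{eq: T}, the constraint for $e_s^{r-1}e_{s-1}$ with $m=1$ is
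\[
\big(1+t(s-1)\big)\int e_1e_{s-1}e_s^{r-1}=s\int e_s^r.
\]
The Schur polynomial of $(r+1,r^{s-2},r-1)$ is $e_s^{r-1}(e_1e_{s-1}-e_s)$. Its integral is therefore
\[
\frac{(s-1)(1-t)}{1+t(s-1)}\int e_s^r.
\]
If $t>1$, two Schur numbers of $\CS^\vee$ have opposite signs. This is impossible for a nef bundle, by the theorem of Fulton and Lazarsfeld \cite[Section 8.3]{Laz}. If $t<1$, exchange the two factors of $B$ and apply the same argument to $\CQ$.
\end{proof}

\subsection{Equivariant Schubert classes}

For $\lambda\subseteq(r^s)$ put
\[
x_i(\lambda)=b\lambda_i-ai\quad(1\leq i\leq s),\qquad z_j(\lambda)=b(j-1)-a\lambda'_j\quad(1\leq j\leq r),
\]
and form the multiset of $N$ integers
\[
W=\{x_i(\lambda)+lb:0\leq l<a\}\sqcup\{z_j(\lambda)+la:0\leq l<b\}.
\]

\begin{lemma}\label{lem: weights}
The multiset $W$ does not depend on $\lambda$.
\end{lemma}

\begin{proof}
Add the box $(i,j)$ to $\lambda$, and put $w=b(j-1)-ai$. The pair $(x_i,z_j)$ changes from $(w,w+a)$ to $(w+b,w)$, and nothing else changes. The first progression loses $w$ and gains $w+ab$. The second gains $w$ and loses $w+ab$.
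\end{proof}

Let $\BC^*$ act on the duals of $\BC^a$, $\BC^b$ and $\BC^N$ with weights $\{lb\}_{0\leq l<a}$, $\{la\}_{0\leq l<b}$ and $W$, respectively. This defines an action on $Y$, $\CS$ and $\CQ$ for which \eqref{eq: universal} is equivariant. Let $\hbar$ be the equivariant parameter.

\begin{proof}[Proof of Theorem \ref{thm: equivariant}]
Write $x_i$ and $z_j$ for the equivariant Chern roots of $\CS^\vee$ and $\CQ^\vee$. By \eqref{eq: universal}, the elements
\[
\tilde\rho_k=\sum_i\sum_{l=0}^{a-1}(x_i+lb\hbar)^k+\sum_j\sum_{l=0}^{b-1}(z_j+la\hbar)^k-\hbar^k\sum_{w\in W}w^k
\]
vanish on $Y$. They reduce to $\rho_k$ modulo $\hbar$. By Lemma \ref{lem: regular}, the ring
\[
\tilde A=O_d[\hbar]/(\tilde\rho_1,\dots,\tilde\rho_{r+s})
\]
is free over $\BQ[\hbar]$ of rank $\binom{r+s}s$, and $\tilde A/\hbar=A$.

At a fixed point, the fibres of $\CS$ and $\CQ$ are representations of $\BC^*$. The fixed points with given weights form one orbit of the centralizer of $\BC^*$ in $\GL_N$, which is connected. So the fixed components give distinct points of the spectrum of $\tilde A/(\hbar-1)$, and there are at most $\binom{r+s}s$ of them. By Lemma \ref{lem: weights}, each $\lambda\subseteq(r^s)$ gives a component $F_\lambda$ with weights $x_i(\lambda)$ and $z_j(\lambda)$. These components are distinct, because the strictly decreasing sequence $x_i(\lambda)$ determines $\lambda$. Hence they are all the components.

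The count also shows that evaluation at the fixed points identifies $\tilde A/(\hbar-1)$ with the functions on the set of these partitions. Since $\tilde A$ is graded and free over $\BQ[\hbar]$, it injects into $H^*_{\BC^*}(Y)$. Thus $\tilde A$ is the equivariant tautological ring.

Knop and Sahi \cite{KS} construct a symmetric polynomial $P^*_\lambda$ in $s$ variables whose term of top degree is $P_\lambda$. Its value at the point $(\nu_i+t(s-i))_i$ is nonzero for $\nu=\lambda$ and is zero unless $\lambda\subseteq\nu$. Put
\[
\tilde P_\lambda=(b\hbar)^{|\lambda|}P^*_\lambda\Big(\frac{x_1}{b\hbar}+ts,\dots,\frac{x_s}{b\hbar}+ts\Big)\in\tilde A.
\]
This class is nonzero at the points of $F_\lambda$, vanishes at the points of $F_\nu$ unless $\lambda\subseteq\nu$, and reduces to $P_\lambda$ modulo $\hbar$.

By Theorem \ref{thm: Jack} (i), the classes $\hbar^{k-|\nu|}\tilde P_\nu$ with $\nu\subseteq(r^s)$ and $|\nu|\leq k$ form a basis of $\tilde A$ in degree $k$. Their values at the components $F_\nu$ with $|\nu|\leq k$ form an invertible triangular matrix. Taking $k=|\lambda|$ proves uniqueness.
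\end{proof}

\section{General quivers}\label{sec: quivers}

\subsection{Quiver Grassmannians}

Let $\Gamma$, $a_i$, $b_i$, $s_i$ and $r_i$ be as in the introduction. Put $Y_i=\Gr^{a_i,b_i}(s_i,r_i)$ and $N_i=a_is_i+b_ir_i$. On $Y_i$, let
\[
\iota_i\colon\CS_i\to\CO^{N_i},\qquad\pi_i\colon\CO^{N_i}\to\CQ_i
\]
be the inclusion of the first copy of $\CS_i$ and the projection onto the first copy of $\CQ_i$. Fix a representation of $\Gamma$ on the spaces $\BC^{N_i}$, with linear maps $\varphi_e$.

\begin{definition}
The moduli space $Z\subseteq\prod_iY_i$ is cut out by the relations
\[
\pi_j\circ\varphi_e\circ\iota_i=0\qquad\text{for all arrows }e\colon i\to j.
\]
It is the zero locus of a section of $\mathcal E=\bigoplus_{e\colon i\to j}\mathcal Hom(\CS_i,\CQ_j)$. Its virtual class, pushed forward to the product, is
\[
[Z]^\vir=e(\mathcal E)\cap\prod_i[Y_i]^\red.
\]
\end{definition}

As $\varphi$ varies, these sections generate $\mathcal E$. By Sard's theorem, a general one is transverse to the zero section over the product of the compact forms. The virtual class is then a rational multiple of the fundamental class of a closed manifold, capped with the odd classes $\omega_k$ of the factors.

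If all $a_i=b_i=1$, then $Z$ is an affine bundle over the Grassmannian of subrepresentations of $\varphi$. For acyclic $\Gamma$ and an injective representation $\varphi$, that Grassmannian is a framed quiver moduli space \cite{Rei}.

\begin{proof}[Proof of Theorem \ref{thm: quiver}]
Write $p_k(i)=k!\,\mathrm{ch}_k(\CS_i^\vee)$, and let $\bT_m(i)$ be the element \eqref{eq: T} for $Y_i$. Summing the constraints of the factors, we find that $\prod_i[Y_i]^\red$ annihilates the image of $\bR_m+\sum_i\bT_m(i)$. We apply this to $f\cdot e(\mathcal E)$.

The class $e(\mathcal E)$ is a product of differences of Chern roots. By \eqref{eq: action} and the relations on $Y_j$,
\[
\bR_m(e(\mathcal E))=e(\mathcal E)\sum_{e\colon i\to j}\Big(r_j\,p_m(i)-t_js_i\,p_m(j)-t_j{\sum}'p_k(i)p_l(j)\Big).
\]
Add the sum on the right to $\sum_i\bT_m(i)$. The quadratic part of the result is $\frac12\sum_{i,j}G_{ij}\sum'p_k(i)p_l(j)$. The coefficient of $p_m(i)$ is
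\[
t_is_i-r_i+m(1-t_i)+\sum_j(n_{ij}r_j-t_in_{ji}s_j)=\mu_i+(m+1)(1-t_i).
\]
This proves the constraints.

For the last claim take
\[
f=\prod_ic_{s_i}(\CS_i^\vee)^{\,r_i-\sum_jn_{ij}r_j}.
\]
Let $i$ be a vertex without incoming arrows. As a polynomial in the Chern roots of $\CS_i^\vee$, the factor of $f\cdot e(\mathcal E)$ that involves $Y_i$ equals $c_{s_i}(\CS_i^\vee)^{r_i}$ plus terms of lower degree. Its integral over $[Y_i]^\red$ is a positive constant, by Lemma \ref{lem: point}. Removing $i$ and repeating the argument gives $\int_{[Z]^\vir}f>0$.
\end{proof}

\begin{example}
Let $(c_{ij})$ be a generalized Cartan matrix, and let $t_i$ be positive rational numbers with $t_ic_{ij}=t_jc_{ji}$. Order the vertices, and put $n_{ij}=-c_{ji}$ for $i<j$ and $n_{ij}=0$ otherwise. Then \eqref{eq: G and mu} gives $G_{ij}=t_ic_{ij}$. For type $A_{k-1}$ with all $t_i=a/b$, the central charge is
\[
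c=(k-1)\Big(1-k(k+1)\frac{(a-b)^2}{ab}\Big),
\]
which is the formula for the minimal models of the algebra $W_k$.
\end{example}

\subsection{Linear quivers}

\begin{proof}[Proof of Theorem \ref{thm: all Jack}]
By \eqref{eq: Hall dual}, we must show that the integral of $P_\kappa(\CS_1^\vee)$ over $[Z]^\vir$ is positive for $\kappa=\lambda$ and zero otherwise. We use induction on $\ell$. The case $\ell=1$ is Theorem \ref{thm: Jack}.

Let $\ell>1$ and $s=s_1$. Let $x$, $x'$ and $y$ be the Chern roots of $\CS_1^\vee$, $\CS_2^\vee$ and $\CQ_2$. By \eqref{eq: xy} and (J2), we have $P^{(t)}_{\nu'}(y)=Q_\nu(x')$ on $Y_2$. So (J3) gives
\[
e\big(\mathcal Hom(\CS_1,\CQ_2)\big)=\prod_{i,j}(x_i+y_j)=\sum_{\nu\subseteq(r_2^s)}e_s(x)^{r_2}P_\nu(x^{-1})\,Q_\nu(x').
\]
Multiply by $P_\kappa(x)$ and integrate over $[Y_1]^\red$. Using \eqref{eq: torus}, (J1) and $r_1-r_2=1$, we obtain
\[
K\sum_{\nu\subseteq(r_2^s)}\langle P_\kappa,P_{\nu+(1^s)}\rangle_s\,Q_\nu(x').
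\]
By (J4), this is a positive multiple of $P_\nu(x')$ if $\kappa=\nu+(1^s)$ with $\nu\subseteq(r_2^s)$, and it is zero otherwise.

The vertices $2,\dots,\ell$ carry the data of the partition $\bar\lambda=\lambda-(1^s)$, which is contained in $(r_2^s)$. By induction, the remaining integral of $P_\nu(x')$ is positive for $\nu=\bar\lambda$ and zero otherwise.
\end{proof}

\subsection{Integral parameters and arbitrary stability}

When the $t_i$ are positive integers, there is also a projective model for every stability condition. It follows directly from the undeformed constraints.

Let $M=M^\theta_{f\to d}$ be the moduli space of limit stable framed representations of an acyclic quasi-smooth dg quiver, as in \cite{LM}. Let $\chi^{\mathrm{sym}}$ be the symmetrized Euler form. In our notation, \cite[Theorem 2]{LM} says that $[M]^\vir$ annihilates the images of the operators \eqref{eq: free field} for the matrix $\chi^{\mathrm{sym}}$ and the momentum $\chi^{\mathrm{sym}}d-f$. Define the descendent
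\[
\delta=\prod_i\prod_{k\neq l}(z_{i,k}-z_{i,l})^{t_i-1},
\]
where the $z_{i,k}$ are the Chern roots of $\CV_i^\vee$.

\begin{proposition}\label{prop: integral}
Put $G_{ij}=\chi^{\mathrm{sym}}_{ij}+2(t_i-1)\delta_{ij}$ and $\mu=Gd-f$. Then $\delta\cap[M]^\vir$ annihilates the image of $\bL^{G,\mu}_m$ for every $m\geq1$.
\end{proposition}

\begin{proof}
The realization of descendents on $M$ factors through $O_d$. In that ring, \eqref{eq: action} gives
\[
\bR_m(\delta)=\delta\sum_i(t_i-1)\Big({\sum}'p_k(i)p_l(i)+(2d_i-m-1)p_m(i)\Big).
\]
So for every descendent $g$, the undeformed operator sends $\delta g$ to $\delta\,\bL^{G,\mu}_m(g)$. Now apply \cite[Theorem 2]{LM}.
\end{proof}

\end{document}
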